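\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ortho}{\operatorname{O}}
\newcommand{\spn}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{xmpl}[theorem]{Example}

\title[Multiple applicability via the Toda system]{Multiply applicable line congruences and $\Omega$-nets\\ via the discrete Toda system}
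\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A70; Secondary: 53A25, 53A40, 39A36}

\begin{document}

\begin{abstract}
We characterise applicable line congruences, and so discrete $\Omega$-nets, by a scalar linear equation, determine exactly when they are applicable in more than one way, and give sharp bounds for the number of ways. This answers a question of Burstall, Cho, Hertrich-Jeromin, Pember and Rossman.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

The $\Omega$-surfaces of Demoulin \cite{Dem} date from 1911 and can be recognised in three ways, see \cite{Pem} for a modern account. First, they are the envelopes of pairs of isothermic sphere congruences. Second, in curvature line coordinates $u,v$, their metric $E\,\dd u^2+G\,\dd v^2$ and principal curvatures solve \emph{Demoulin's equation}
\begin{equation}\label{eq:smooth}
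\Bigl(\frac{V}{U}\sqrt{\frac EG}\,\frac{\kappa_{1,u}}{\kappa_1-\kappa_2}\Bigr)_v
\pm\Bigl(\frac{U}{V}\sqrt{\frac GE}\,\frac{\kappa_{2,v}}{\kappa_1-\kappa_2}\Bigr)_u=0
\end{equation}
for some functions $U(u)$ and $V(v)$. After multiplication by $UV$, this is linear in $U^2$ and $V^2$. Third, they are the generic surfaces that admit second order deformations in Lie sphere geometry.

A surface can be $\Omega$ in several independent ways. In parallel with Cartan's projective theory \cite{Car}, Musso--Nicolodi \cite{MN} show that the deformations of a non-degenerate surface depend on at most three parameters. Ferapontov \cite{Fer} studies the surfaces attaining this bound, among which are those with spherical curvature lines.

Discrete $\Omega$-nets were introduced by Burstall--Hertrich-Jeromin--Rossman \cite{BHR} and placed in a projective setting by Burstall--Cho--Hertrich-Jeromin--Pember--Rossman \cite{BCHPR}. The latter authors call a discrete line congruence \emph{applicable} if it carries a suitable closed $1$-form $\eta$. Their main theorem says that a regular congruence is applicable precisely when it is spanned by a Koenigs--Moutard pair of Koenigs nets. For lines in the Lie quadric, this discretises the first description above. More recently, Cho--Pember--Rossman \cite{CPR} have related these nets and their reductions to the permutability of smooth transformations.

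Each characterisation in \cite{BCHPR} asks for an auxiliary vector-valued object, such as a $1$-form or a pair of nets. Moreover, the main theorem treats one gauge class $[\eta]$ at a time, and \cite[Remark~3.18]{BCHPR} asks when there can be a second. We know of no earlier answer.

\subsection{Manifesto}

Our purpose is to strengthen the main theorem of \cite{BCHPR} by finding \emph{all} the gauge classes of a regular line congruence $f$ on a domain in $\Z^N$, together with their Koenigs nets. Once degenerate classes are admitted, the classes form a vector space $\cA(f)$. We prove the following.
\begin{itemize}
\item $\cA(f)$ is the solution space of an explicit scalar linear system (Theorem~\ref{th:demoulin}). For a principal net in $\R^3$, this is a discrete form of \eqref{eq:smooth} whose coefficients involve only edge lengths and principal curvatures (Theorem~\ref{th:euclid}).
\item An applicable $f$ is spanned by sections $\sigma^\pm$ related by a Christoffel formula $\dd\sigma^-_{ij}=r_ir_j\,\dd\sigma^+_{ij}$. It is applicable in a second way \emph{if and only if $r$ solves the discrete Toda system} for a non-constant labelling. Equivalently, $r$ is obtained by interlacing two solutions of the cross-ratio system for such a labelling (Theorem~\ref{th:main}). The opposite interlacing gives the new Koenigs nets in $f$ (Theorem~\ref{th:koenigs}).
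\item On a box, $\dim\cA(f)\leq2$ if $N\geq3$. If $N=2$, then $\dim\cA(f)\leq3$ under the discrete form of the smooth non-degeneracy hypothesis, which cannot be omitted (Theorem~\ref{th:bound}, Remark~\ref{rem:infinite}). Both bounds are attained by $\Omega$-nets (Theorem~\ref{th:sharp}).
\item $\Omega$-nets are exactly the regular Legendre maps that admit a proper second order deformation (Theorem~\ref{th:deform}).
\end{itemize}
Thus all three descriptions of $\Omega$-surfaces have discrete counterparts, as does the bound of three. We do not obtain an explicit list of the congruences with $\dim\cA(f)=3$. Section~\ref{sec:extremal} indicates how large that class is.

\subsection{Road map}

Section~\ref{sec:prelim} recalls what we need from \cite{BCHPR}, along with the Toda system of Adler \cite{Adl} and its relation to the cross-ratio system, for which we follow Bobenko--Suris \cite{BS}. In Section~\ref{sec:demoulin}, we reduce the closedness of $\eta$ to scalar equations and deduce the bounds.

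In Section~\ref{sec:toda}, we write these equations in a frame adapted to one known solution, and they become the Toda system. Section~\ref{sec:omega} specialises to Lie sphere geometry and Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and forms}

Let $\Sigma\subset\Z^N$, $N\geq2$, with vertices coloured black and white according to parity. We write $(ijk\ell)$ for a quadrilateral of $\Sigma$ with its vertices listed in cyclic order, from any starting point and in either direction. A $1$-form is a function on oriented edges with $\eta_{ij}=-\eta_{ji}$. It is \emph{closed} if $\eta_{kj}+\eta_{ji}=\eta_{k\ell}+\eta_{\ell i}$ on each quadrilateral. An example is $\dd\tau_{ji}=\tau_j-\tau_i$. A \emph{labelling} is a real function on unoriented edges that agrees on opposite edges of each quadrilateral.

The \emph{link} of a vertex $i$ is the graph on the neighbours of $i$ in which $j$ and $\ell$ are joined whenever there is a quadrilateral $(ijk\ell)$. A \emph{cycle at $i$} is a closed path in the link, that is, a cyclic sequence of quadrilaterals $(i\,j_\nu\,k_\nu\,j_{\nu+1})$.

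\begin{assumption}
$\Sigma$ is simply connected in the sense of \cite[\S2.3]{BCHPR} and has connected links.
\end{assumption}

Then closed $1$-forms are exact and flat connections can be trivialised \cite[Proposition~2.18]{BCHPR}. The main examples are \emph{boxes}: products of $N$ intervals in $\Z$, finite or not, each with at least two points.

\subsection{Applicable line congruences}

Let $V$ be a finite-dimensional real vector space. A map $f:\Sigma\to G_2(V)$ is a \emph{regular line congruence} if $s_{ij}:=f_i\cap f_j$ is $1$-dimensional on each edge and $s_{ij},s_{jk},s_{k\ell},s_{\ell i}$ are linearly independent on each quadrilateral. We call the $s_{ij}$ \emph{focal points} and put $f_{ij}=f_i+f_j$.

\begin{definition}[Potential]
A \emph{potential} of $f$ is a closed $1$-form $\eta$ with $\eta_{ji}\in\bigwedge^2f_{ij}$ on each edge. It is \emph{non-degenerate} if $\eta_{ji}\wedge s_{ij}\neq0$ on each edge. We denote by $\cA(f)$ the space of potentials modulo those of the form $\dd\tau$, with $\tau$ a section of $\bigwedge^2f$.

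We say that $f$ is \emph{applicable} if it has a non-degenerate potential, and \emph{multiply applicable} if it has two whose classes in $\cA(f)$ are linearly independent.
\end{definition}

Potentials can always be scaled, so the question of \cite[Remark~3.18]{BCHPR} is to decide when $f$ is multiply applicable.

A line subbundle $s<f$ is \emph{non-focal} if $s_i\neq s_{ij}$ for all adjacent $i,j$. Such an $s$ is a \emph{Koenigs net} if there is a closed, never-zero $1$-form $\eta$ with $\eta_{ji}\in s_j\wedge s_i$, and then $\eta$ is a non-degenerate potential of $f$. Two pointwise distinct non-focal Koenigs nets $(s^\pm,\eta^\pm)$ in $f$ form a \emph{Koenigs--Moutard pair} when $[\eta^+]=[\eta^-]$. These formulations agree with those of \cite{BCHPR} by Lemma~3.21 and Proposition~3.10 there. We use the main theorem of that paper in the following form.

\begin{theorem}[{\cite[Theorem~3.23, Proposition~3.25 and its proof]{BCHPR}}]\label{th:source}
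Let $\eta$ be a non-degenerate potential of a regular line congruence $f$. Then there are sections $\sigma^\pm$ spanning $f$ and a function $r:\Sigma\to\R^\times$ such that
\begin{equation}\label{eq:christoffel}
\dd\sigma^-_{ij}=r_ir_j\,\dd\sigma^+_{ij},
\end{equation}
while the $1$-form $r_ir_j\,\sigma^+_j\wedge\sigma^+_i$ is a potential in the class $[\eta]$. The nets $\spn{\sigma^\pm}$ are a Koenigs--Moutard pair.
\end{theorem}

\subsection{The cross-ratio and Toda systems}

Let $q$ be a never-zero labelling. A map $z:\Sigma\to\R\cup\{\infty\}$ solves the \emph{cross-ratio system} for $q$ if it takes distinct values at adjacent vertices and
\begin{equation}\label{eq:cr}
\frac{(z_i-z_j)(z_k-z_\ell)}{(z_j-z_k)(z_\ell-z_i)}=\frac{q_{ij}}{q_{i\ell}}
\end{equation}
on each quadrilateral. This condition does not depend on how the vertices are listed. When $z_i,z_k$ are finite and distinct, it is equivalent to the \emph{three-leg form} \cite[\S5.4]{BS}
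\begin{equation}\label{eq:threeleg}
\frac{q_{ij}}{z_j-z_i}-\frac{q_{i\ell}}{z_\ell-z_i}=\frac{q_{ij}-q_{i\ell}}{z_k-z_i},
\end{equation}
since both say that $q_{ij}\frac{z_j-z_k}{z_j-z_i}=q_{i\ell}\frac{z_\ell-z_k}{z_\ell-z_i}$.

Call $r:\Sigma\to\R$ \emph{admissible} if $r_i\neq r_k$ for each quadrilateral $(ijk\ell)$.

\begin{definition}[Toda system \cite{Adl,BS}]
An admissible $r$ solves the (additive rational) \emph{Toda system} for a labelling $q$ if, for each vertex $i$ and each cycle at $i$,
\begin{equation}\label{eq:toda}
\sum_\nu\frac{q_{ij_\nu}-q_{ij_{\nu+1}}}{r_{k_\nu}-r_i}=0.
\end{equation}
\end{definition}

The black and white values of $r$ are uncoupled in \eqref{eq:toda}. The system is unchanged when a constant is added to $q$, and is vacuous for constant $q$.

\section{Applicability via Demoulin's equation}\label{sec:demoulin}

\subsection{Frames}

\begin{definition}[Frame]
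A \emph{frame} of a map $f:\Sigma\to G_2(V)$ consists of bases $a_i,b_i$ of the $f_i$ and numbers $\kappa_{ij}$, one for each ordered pair of adjacent vertices, such that
\begin{equation}\label{eq:frame}
e_{ij}:=a_i+\kappa_{ij}b_i=a_j+\kappa_{ji}b_j
\end{equation}
on each edge and $\kappa_{ij}\neq\kappa_{i\ell}$ on each quadrilateral $(ijk\ell)$.
\end{definition}

Every regular line congruence has a frame. Indeed, there are only countably many edges, so some $\phi\in V^*$ is non-zero on every $s_{ij}$. Choose bases with $\phi(a_i)=1$ and $\phi(b_i)=0$, and take $e_{ij}\in s_{ij}$ with $\phi(e_{ij})=1$.

Given a frame and consecutive vertices $i,j,k$ of a quadrilateral, we set
\begin{equation}\label{eq:h}
h_{ijk}:=\frac1{\kappa_{jk}-\kappa_{ji}},\qquad\text{so that}\qquad
h_{ijk}\,e_{jk}=b_j+h_{ijk}\,e_{ij}.
\end{equation}

Now fix a regular line congruence $f$ with a frame and put $\omega_i:=a_i\wedge b_i=e_{ij}\wedge b_i$. Since $e_{ij},b_i,b_j$ is a basis of $f_{ij}$, a $1$-form with $\eta_{ji}\in\bigwedge^2f_{ij}$ has a unique expression
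\begin{equation}\label{eq:eta}
\eta_{ji}=q_{ij}\,b_j\wedge b_i+p_{ji}\,\omega_j-p_{ij}\,\omega_i,
\end{equation}
where $q_{ij}=q_{ji}$ while $p_{ij}$ and $p_{ji}$ are unrelated. Non-degeneracy means that $q$ never vanishes. Adding $\dd(c\,\omega)$ to $\eta$, for a function $c$, fixes $q$ and replaces $p_{ij}$ by $p_{ij}+c_i$.

\begin{lemma}\label{lem:closed}
The $1$-form \eqref{eq:eta} is closed if and only if, for every quadrilateral $(ijk\ell)$,
\begin{align}
q_{ij}\,h_{ijk}h_{ji\ell}&=q_{\ell k}\,h_{\ell kj}h_{k\ell i},\label{eq:face}\\
p_{ij}+q_{ij}h_{ijk}&=p_{i\ell}+q_{i\ell}h_{i\ell k}.\label{eq:corner}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:h},
\begin{align*}
h_{ijk}h_{ji\ell}\,e_{jk}\wedge e_{i\ell}
&=(b_j+h_{ijk}e_{ij})\wedge(b_i+h_{ji\ell}e_{ij})\\
&=b_j\wedge b_i+h_{ijk}\,\omega_i-h_{ji\ell}\,\omega_j,
\end{align*}
whence
\[
\eta_{ji}=q_{ij}h_{ijk}h_{ji\ell}\,e_{jk}\wedge e_{i\ell}
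+(p_{ji}+q_{ij}h_{ji\ell})\,\omega_j-(p_{ij}+q_{ij}h_{ijk})\,\omega_i.
\]
The same formula applies to the other three edges. Each $\omega$ is a non-zero multiple of the product of the two vectors $e$ at its corner, so regularity makes
\[
e_{jk}\wedge e_{i\ell},\quad e_{ij}\wedge e_{k\ell},\quad\omega_i,\quad\omega_j,\quad\omega_k,\quad\omega_\ell
\]
linearly independent. In $\eta_{ji}-\eta_{k\ell}+\eta_{kj}-\eta_{\ell i}$, the coefficient of $e_{jk}\wedge e_{i\ell}$ vanishes exactly when \eqref{eq:face} holds, and that of $\omega_i$ exactly when \eqref{eq:corner} holds. The other four coefficients give the same equations with the vertices listed differently.
\end{proof}

\subsection{The Demoulin system}

Equation \eqref{eq:corner} prescribes the differences of the function $j\mapsto p_{ij}$ along the edges of the link of $i$. Such a function exists if and only if these differences sum to zero around each cycle at $i$, that is,
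\begin{equation}\label{eq:vertex}
\sum_\nu q_{ij_\nu}\bigl(h_{ij_\nu k_\nu}-h_{ij_\nu k_{\nu-1}}\bigr)=0.
\end{equation}
We call the linear equations \eqref{eq:face} and \eqref{eq:vertex} for $q$ the \emph{Demoulin system} of the frame.

\begin{theorem}\label{th:demoulin}
Let $f$ be a regular line congruence with a frame. Then $[\eta]\mapsto q$ is a linear isomorphism from $\cA(f)$ onto the solution space of the Demoulin system. In particular, $f$ is applicable if and only if that system has a never-zero solution.
\end{theorem}

\begin{proof}
The map is well-defined by Lemma~\ref{lem:closed}. It is onto because \eqref{eq:vertex} allows us to solve \eqref{eq:corner} at each vertex, and different vertices involve disjoint sets of unknowns $p_{ij}$. If $q=0$ then, the links being connected, \eqref{eq:corner} gives $p_{ij}=c_i$ for some function $c$. Thus $\eta=\dd(c\,\omega)$ and the map is injective.
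\end{proof}

The function $q$ takes the place of the quadratic differential of the smooth theory \cite{Pem}.

\subsection{The number of potentials}

Let $\Sigma$ be a box. A \emph{strip} is the set of all edges in a given coordinate direction whose midpoints share their coordinate in that direction. A solution of \eqref{eq:face} that vanishes on one edge of a strip vanishes on the whole strip.

The coefficient of $q_{ij_\nu}$ in \eqref{eq:vertex} is zero exactly when
\begin{equation}\label{eq:coincide}
s_{j_\nu k_\nu}=s_{j_\nu k_{\nu-1}}.
\end{equation}
We say that $f$ is \emph{strongly regular} if it is regular and distinct edges at a vertex always have distinct focal points. For Legendre maps, this excludes the behaviour of channel surfaces \cite{HRS}, as does the non-degeneracy hypothesis of \cite{MN}.

\begin{theorem}\label{th:bound}
Let $f$ be a regular line congruence on a box $\Sigma\subset\Z^N$.
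\begin{enumerate}
\item If $N=2$, $\Sigma$ has an interior vertex and $f$ is strongly regular, then $\dim\cA(f)\leq3$.
\item If $N\geq3$, then $\dim\cA(f)\leq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), each interior vertex has a cycle of four quadrilaterals. Strong regularity rules out \eqref{eq:coincide}, so all four coefficients in \eqref{eq:vertex} are non-zero. Suppose that a solution $q$ vanishes on three edges at an interior vertex $i$. It then vanishes on the fourth, and so on all four strips meeting $i$. An adjacent interior vertex meets three of these strips. By induction, $q$ vanishes on every strip that meets an interior vertex, and so $q=0$.

For (2), any three strips in distinct directions meet in a cube of $\Sigma$. The three faces at a corner $i$ of this cube form a cycle. The edges $j_\nu k_\nu$ and $j_\nu k_{\nu-1}$ are consecutive edges of a face of the cube, so regularity alone rules out \eqref{eq:coincide}. Hence a solution vanishing on two of the strips vanishes on the third.

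Suppose now that $q$ vanishes on one strip in the first direction and one in the second. It then vanishes on all strips in the remaining directions. Using one of these, we see that it also vanishes on all strips in the first two directions.
\end{proof}

\section{Multiple applicability via the Toda system}\label{sec:toda}

\subsection{Moutard frames}

\begin{definition}[Moutard frame]
A frame is \emph{Moutard} if $\kappa_{ij}=r_j$ for some function $r:\Sigma\to\R$, which we call its \emph{Christoffel function}. Thus $r$ is admissible and
\begin{equation}\label{eq:moutard}
a_i+r_jb_i=a_j+r_ib_j.
\end{equation}
\end{definition}

Equation \eqref{eq:moutard} is a form of the discrete Moutard transformation of Nimmo--Schief \cite{NS}.

\begin{proposition}\label{prop:toda}
Let $f$ be a regular line congruence.
\begin{enumerate}
\item If $f$ has a Moutard frame, then $[\eta]\mapsto q$ identifies $\cA(f)$ with the space of labellings for which $r$ solves the Toda system. In particular, $f$ is applicable.
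\item For each non-degenerate potential $\eta$, there is a Moutard frame in which $[\eta]$ is represented by $b_j\wedge b_i$ and so corresponds to $q\equiv1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a Moutard frame,
\begin{equation}\label{eq:hr}
h_{ijk}=h_{i\ell k}=\frac1{r_k-r_i}.
\end{equation}
Therefore $h_{ijk}h_{ji\ell}=1/\bigl((r_k-r_i)(r_\ell-r_j)\bigr)=h_{\ell kj}h_{k\ell i}$, and \eqref{eq:face} says that $q$ is a labelling. Collecting the terms of \eqref{eq:vertex} that contain $k_\nu$ gives \eqref{eq:toda}. Now (1) follows from Theorem~\ref{th:demoulin}, since $q\equiv1$ is a solution.

For (2), take $\sigma^\pm$ and $r$ from Theorem~\ref{th:source} and set $a=\sigma^-$, $b=-r\sigma^+$. Then \eqref{eq:christoffel} is \eqref{eq:moutard}, and $r$ is admissible because $f$ is regular.
\end{proof}

Applicability itself places no further constraint on $r$:

\begin{proposition}\label{prop:model}
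Every admissible $r$ is the Christoffel function of a Moutard frame of some regular line congruence.
\end{proposition}

\begin{proof}
Let $V=\R^2\otimes\R^2$, let $\epsilon_0,\epsilon_1$ be a basis of $\R^2$ and put $\rho_i=\epsilon_0+r_i\epsilon_1$. For $i$ black and $j$ white, set
\[
a_i=\rho_i\otimes\epsilon_0,\quad b_i=\rho_i\otimes\epsilon_1,\qquad
a_j=\epsilon_0\otimes\rho_j,\quad b_j=\epsilon_1\otimes\rho_j.
\]
Both sides of \eqref{eq:moutard} equal $\rho_i\otimes\rho_j$, which spans $f_i\cap f_j$. On a quadrilateral, $\rho_i,\rho_k$ and $\rho_j,\rho_\ell$ are bases of $\R^2$, so the four focal points are independent.
\end{proof}

\begin{remark}\label{rem:infinite}
Strong regularity cannot be omitted from Theorem~\ref{th:bound}(1). On $\Z^2$, take $r_{u,v}=(-1)^u+2(-1)^v$. All denominators in \eqref{eq:toda} equal $-2r_i$, so every labelling is a solution and $\cA(f)$ is infinite-dimensional.
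\end{remark}

\subsection{The Koenigs nets in an applicable congruence}

Fix a regular line congruence $f$ with a Moutard frame. Any line subbundle of $f$ has the form $s=\spn{a+wb}$, for a map $w:\Sigma\to\R\cup\{\infty\}$, where $w=\infty$ gives $\spn{b}$. It is non-focal when $w_j\neq r_i$ for all adjacent $i,j$. We interlace $r$ and $w$ in the two possible ways:
\begin{equation}\label{eq:interlace}
z=\begin{cases}r&\text{at black vertices,}\\ w&\text{at white vertices,}\end{cases}
\qquad
z'=\begin{cases}w&\text{at black vertices,}\\ r&\text{at white vertices.}\end{cases}
\end{equation}

\begin{theorem}\label{th:koenigs}
A non-focal $s=\spn{a+wb}$ is a Koenigs net if and only if $z$ and $z'$ solve the cross-ratio system for the same never-zero labelling $q$. This $q$ then represents the class of a potential of $s$.

Two pointwise distinct non-focal Koenigs nets in $f$ form a Koenigs--Moutard pair, for some choice of their potentials, if and only if their labellings are proportional.
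\end{theorem}

\begin{proof}
Since $e_{ij}=a_j+r_ib_j$, the point $s_j$ is spanned by $b_j+e_{ij}/(w_j-r_i)$, and this remains true when $w_j=\infty$. Thus the never-zero $1$-forms with $\eta_{ji}\in s_j\wedge s_i$ are
\begin{equation}\label{eq:second}
\eta_{ji}=q_{ij}\Bigl(b_j+\frac{e_{ij}}{w_j-r_i}\Bigr)\wedge\Bigl(b_i+\frac{e_{ij}}{w_i-r_j}\Bigr),
\end{equation}
with $q_{ij}=q_{ji}\neq0$. This is \eqref{eq:eta} with $p_{ij}=-q_{ij}/(w_j-r_i)$. By Lemma~\ref{lem:closed} and \eqref{eq:hr}, $\eta$ is closed if and only if $q$ is a labelling and
\[
\frac{q_{ij}}{w_j-r_i}-\frac{q_{i\ell}}{w_\ell-r_i}=\frac{q_{ij}-q_{i\ell}}{r_k-r_i}
\]
for every $(ijk\ell)$. This is the three-leg form \eqref{eq:threeleg} for $z$ when $i$ is black, and for $z'$ when $i$ is white.

Finally, \eqref{eq:cr} determines $q$ up to a constant factor, while two potentials have the same class exactly when they have the same $q$, by Theorem~\ref{th:demoulin}.
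\end{proof}

We can now answer the question of \cite{BCHPR}, with no hypothesis on $f$ beyond the regularity assumed there.

\begin{theorem}\label{th:main}
Let $f$ be a regular applicable line congruence and let $r$ be the Christoffel function of any Moutard frame of $f$, for instance the function in \eqref{eq:christoffel}. The following are equivalent:
\begin{enumerate}
\item $f$ is multiply applicable;
\item $r$ solves the Toda system for a non-constant labelling;
\item there are solutions $z,z'$ of the cross-ratio system, for the same non-constant labelling, with $r=z$ at black vertices and $r=z'$ at white vertices.
\end{enumerate}
In this case, \eqref{eq:interlace} and \eqref{eq:second} give a second non-degenerate potential.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:toda}(1), statement (2) says that $\dim\cA(f)\geq2$. Thus (1) implies (2).

Given (2), we add a constant to the labelling $q$ to make it never-zero, as we may because $q$ takes only countably many values. By Proposition~\ref{prop:toda}(2), the corresponding class contains $\hat b_j\wedge\hat b_i$ for another Moutard frame $\hat a,\hat b$. Now $\spn{\hat b}$ is a non-focal Koenigs net, and Theorem~\ref{th:koenigs}, applied to it in the original frame, gives (3).

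Given (3), define $w$ by \eqref{eq:interlace}. Then $\spn{a+wb}$ is non-focal, and \eqref{eq:second} is a non-degenerate potential with non-constant $q$. Its class is independent of that given by $q\equiv1$, whence (1).
\end{proof}

\begin{remark}
This constructs all regular multiply applicable congruences. Take two solutions of the cross-ratio system, for a non-constant labelling, whose interlacing $r$ is admissible. Then solve the linear Moutard equation
\[
(r_\ell-r_j)(b_k-b_i)=(r_k-r_i)(b_\ell-b_j)
\]
for $b:\Sigma\to V$. This equation says that $r_jb_i-r_ib_j$ is closed, so that \eqref{eq:moutard} can be integrated for $a$. Whenever $\spn{a,b}$ is regular, it is multiply applicable. Proposition~\ref{prop:model} shows that regular solutions exist for every such $r$.
\end{remark}

\section{\texorpdfstring{$\Omega$}{Omega}-nets}\label{sec:omega}

\subsection{Legendre maps}

A \emph{Legendre map} is a map $f$ to the null $2$-planes of $\R^{4,2}$ with $f_i\cap f_j\neq0$ on each edge. A regular Legendre map is an \emph{$\Omega$-net} exactly when it is applicable \cite[Theorem~6.2]{BCHPR}, so the preceding results apply. The inner product interacts with frames as follows.

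\begin{lemma}\label{lem:gram}
Let $f:\Sigma\to G_2(V)$ have a frame, and let $(\,,\,)$ be a symmetric bilinear form for which each $f_i$ is null. Then, on each quadrilateral,
\begin{equation}\label{eq:gram1}
h_{ijk}h_{ji\ell}\,(e_{jk},e_{i\ell})=(b_i,b_j).
\end{equation}
Suppose also that $(b_i,b_j)\neq0$ on each edge and set $g_{ij}=1/(b_i,b_j)$. Then $f$ is a regular line congruence, $g$ solves \eqref{eq:face}, and
\begin{align}
(e_{i\ell},g_{ij}b_j)&=\kappa_{i\ell}-\kappa_{ij},\label{eq:gram2}\\
(g_{ij}b_j,g_{i\ell}b_\ell)&=(\kappa_{i\ell}-\kappa_{ij})(g_{ij}h_{ijk}-g_{i\ell}h_{i\ell k}).\label{eq:gram3}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:gram1} follows from \eqref{eq:h} because $e_{ij}\perp f_i+f_j$.

If $(b_i,b_j)\neq0$ then $f_i\neq f_j$. The four vectors $e$ on a quadrilateral are null, with consecutive ones orthogonal and, by \eqref{eq:gram1}, opposite ones non-orthogonal. Their Gram matrix is therefore invertible and $f$ is regular. For $q=g$, both sides of \eqref{eq:face} equal $1/(e_{jk},e_{i\ell})$.

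We get \eqref{eq:gram2} from $e_{i\ell}=e_{ij}+(\kappa_{i\ell}-\kappa_{ij})b_i$. Finally, $e_{jk}\perp e_{\ell k}$ gives
\begin{align*}
0&=(b_j+h_{ijk}e_{ij},\,b_\ell+h_{i\ell k}e_{i\ell})\\
&=(b_j,b_\ell)+h_{ijk}(e_{ij},b_\ell)+h_{i\ell k}(e_{i\ell},b_j).
\end{align*}
Multiply by $g_{ij}g_{i\ell}$ and use \eqref{eq:gram2} to obtain \eqref{eq:gram3}.
\end{proof}

There are no null $3$-planes in $\R^{4,2}$. Hence, for a Legendre map, $(b_i,b_j)\neq0$ as soon as $f_i\neq f_j$.

\subsection{\texorpdfstring{$\Omega$}{Omega}-nets via principal curvatures}

As in \cite[\S6.1]{BCHPR}, write $\R^{4,2}$ as an orthogonal sum $\R^3\oplus\spn{\mathfrak p}\oplus\spn{\mathfrak o,\mathfrak q}$, with $\mathfrak o,\mathfrak q$ null and $(\mathfrak o,\mathfrak q)=(\mathfrak p,\mathfrak p)=-1$. Given $(x,n):\Sigma\to\R^3\times S^2$ with $x_i\neq x_j$ on each edge, set
\[
y=\mathfrak o+x+\tfrac12(x,x)\,\mathfrak q,\qquad \ft=n+\mathfrak p+(x,n)\,\mathfrak q.
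\]
Then $(x,n)$ is a \emph{principal net} if $f=\spn{y,\ft}$ is a Legendre map. In that case there are \emph{principal curvatures} $\kappa_{ij}=\kappa_{ji}$ with
\[
\ft_i+\kappa_{ij}y_i=\ft_j+\kappa_{ij}y_j,\qquad\text{so that}\qquad\dd n_{ij}+\kappa_{ij}\,\dd x_{ij}=0.
\]
We say that the net is \emph{umbilic-free} if $\kappa_{ij}\neq\kappa_{i\ell}$ on each quadrilateral.

\begin{theorem}[Discrete Demoulin equation]\label{th:euclid}
An umbilic-free principal net lifts to an $\Omega$-net if and only if there is a never-zero labelling $m$ such that, for each vertex $i$ and each cycle at $i$,
\begin{equation}\label{eq:euclid}
\sum_\nu\frac1{m_{ij_\nu}|x_{j_\nu}-x_i|^2}
\Bigl(\frac1{\kappa_{j_\nu k_\nu}-\kappa_{ij_\nu}}-\frac1{\kappa_{j_\nu k_{\nu-1}}-\kappa_{ij_\nu}}\Bigr)=0.
\end{equation}
Such labellings correspond bijectively to the classes of non-degenerate potentials.
\end{theorem}

\begin{proof}
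We have a frame with $a=\ft$, $b=y$ and $(b_i,b_j)=-\frac12|x_j-x_i|^2\neq0$. By Lemma~\ref{lem:gram}, $f$ is regular and $g$ is a never-zero solution of \eqref{eq:face}. The never-zero solutions of \eqref{eq:face} are therefore the functions $q=g/m$ with $m$ a never-zero labelling. For these, \eqref{eq:vertex} is \eqref{eq:euclid}, and Theorem~\ref{th:demoulin} gives the result.
\end{proof}

The labelling $m$ is that of \cite[\S5.3]{BCHPR}. On $\Z^2$, \eqref{eq:euclid} is a single four-term equation at each vertex, and $1/m$ amounts to two functions of one variable, which replace $U^2$ and $\mp V^2$ in \eqref{eq:smooth}.

\subsection{\texorpdfstring{$\Omega$}{Omega}-nets via deformations}

In a second order deformation of a smooth surface, the $2$-jet at each point moves by a Lie sphere transformation \cite{MN}. We replace $2$-jets by vertex stars.

\begin{definition}[Second order deformation]
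A \emph{second order deformation} of a regular Legendre map $f$ is a map $T:\Sigma\to\Ortho(4,2)$ such that, on each edge, $T_j^{-1}T_i$ preserves $f_i$ and $f_j$ and is the identity on $s_{ij}$. It is \emph{proper} if there is no edge on which $T_j^{-1}T_i$ induces the identity on $f_{ij}/s_{ij}$.
\end{definition}

Thus $\tilde f_i=T_if_i$ defines a Legendre map, and the single transformation $T_i$ carries $f$ to $\tilde f$ at $i$ and at all of its neighbours.

\begin{theorem}\label{th:deform}
A regular Legendre map is an $\Omega$-net if and only if it admits a proper second order deformation.
\end{theorem}

\begin{proof}
Let $T$ be a second order deformation and choose a frame of $f$. Then $\tilde a=Ta$, $\tilde b=Tb$ is a frame of $\tilde f$ with the same $\kappa$, and $\tilde f_i\neq\tilde f_j$ on each edge. Lemma~\ref{lem:gram} therefore applies to both frames, and $q:=g-\tilde g$ solves \eqref{eq:face}.

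The vector $T_i(g_{ij}b_j)$ lies in $\tilde f_j$ and has inner product $1$ with $\tilde b_i$. Hence
\begin{equation}\label{eq:Tb}
T_i(g_{ij}b_j)=\tilde g_{ij}\tilde b_j+p_{ij}\tilde e_{ij}
\end{equation}
for some $p_{ij}\in\R$. Take the inner product of \eqref{eq:Tb} with the same equation for $\ell$ in place of $j$. Using \eqref{eq:gram2} and \eqref{eq:gram3}, and dividing by $\kappa_{i\ell}-\kappa_{ij}$, we get
\[
g_{ij}h_{ijk}-g_{i\ell}h_{i\ell k}=\tilde g_{ij}h_{ijk}-\tilde g_{i\ell}h_{i\ell k}+p_{i\ell}-p_{ij}.
\]
This is \eqref{eq:corner}, so $q$ and $p$ define a potential. By \eqref{eq:Tb}, $T_j^{-1}T_i$ acts on $f_j/s_{ij}$ by $\tilde g_{ij}/g_{ij}$ and on $f_i/s_{ij}$ by the reciprocal. Thus the potential is non-degenerate exactly when $T$ is proper.

For the converse, we use the Calapso transformation of \cite{BHR,BCHPR}. We include a proof of flatness because \cite[Assumption~4.1]{BCHPR} need not hold here. Take a Moutard frame, so that $g$ is a labelling. Choose $t\neq0$ which is not a value of $g$ and put $\tilde g=g-t$. Let $\Gamma_{ji}\in\Ortho(4,2)$ multiply $b_j$ by $\tilde g_{ij}/g_{ij}$, multiply $b_i$ by $g_{ij}/\tilde g_{ij}$, and be the identity on $\spn{b_i,b_j}^\perp$, which contains $e_{ij}$. If the connection $\Gamma$ is flat, then $\Gamma_{ji}=T_j^{-1}T_i$ for some $T:\Sigma\to\Ortho(4,2)$, and $T$ is a proper second order deformation.

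Fix a quadrilateral and let $F$ be the span of its four planes. This is a non-degenerate $4$-space and the four maps $\Gamma$ are the identity on $F^\perp$. Since $\tilde g$ solves \eqref{eq:face}, we can use \eqref{eq:gram1} to define a second inner product $(\,,\,)'$ on $F$ for which the four planes are null and $(b_i,b_j)'=1/\tilde g_{ij}$ on all four edges.

Define $S_i\in\mathrm{GL}(F)$ to be the identity on $f_i$ and to satisfy
\[
S_i(g_{ij}b_j)=\tilde g_{ij}b_j,\qquad S_i(g_{i\ell}b_\ell)=\tilde g_{i\ell}b_\ell,
\]
and define $S_j,S_k,S_\ell$ likewise. By \eqref{eq:hr}, the right side of \eqref{eq:gram3} is the same for $g$ and $\tilde g$. Moreover, $g_{ij}b_j$ is null and has products $0$ and $1$ with the basis $e_{ij},b_i$ of $f_i$, just as $\tilde g_{ij}b_j$ does for $(\,,\,)'$. The same holds with $\ell$ in place of $j$. Thus each $S$ is an isometry from $(\,,\,)$ to $(\,,\,)'$.

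Now $S_j^{-1}S_i$ and $\Gamma_{ji}$ are isometries of $F$ that agree on $f_{ij}=F\cap e_{ij}^\perp$. They therefore differ by an isometry of the form $\xi\mapsto\xi+c\,(\xi,e_{ij})\,e_{ij}$, and this forces $c=0$. Hence $\Gamma_{ji}=S_j^{-1}S_i$ on $F$, for each of the four edges, and $\Gamma$ is flat.
\end{proof}

\section{Examples}\label{sec:examples}

On $\Z^2$, we write $\alpha_u$ for the label of the edge from $(u,v)$ to $(u+1,v)$, and $\beta_v$ for that of the edge from $(u,v)$ to $(u,v+1)$. With $r=r_{u,v}$, the Toda system reads
\begin{equation}\label{eq:toda2}
\frac{\alpha_u-\beta_v}{r_{u+1,v+1}-r}-\frac{\alpha_{u-1}-\beta_v}{r_{u-1,v+1}-r}
+\frac{\alpha_{u-1}-\beta_{v-1}}{r_{u-1,v-1}-r}-\frac{\alpha_u-\beta_{v-1}}{r_{u+1,v-1}-r}=0.
\end{equation}

\subsection{Sharpness of the bounds}

A Legendre map is \emph{full} if its planes span $\R^{4,2}$.

\begin{theorem}\label{th:sharp}
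There are full, strongly regular $\Omega$-nets on $\Z^2$ with $\dim\cA(f)=3$, and on $\Z^N$, for every $N\geq2$, with $\dim\cA(f)=2$.
\end{theorem}

\begin{proof}
Let $r:\Z^N\to\R$ be a sum of functions of one variable such that, at each vertex $i$, the $2N$ numbers $r_j-r_i$ are non-zero and distinct. Then $r$ is admissible. We first show that it is the Christoffel function of a full, strongly regular $\Omega$-net.

Identify $\R^{4,2}$ with $\C^3$ equipped with the quadratic form $5|\zeta_1|^2-8|\zeta_2|^2+3|\zeta_3|^2$, and let $J=\sqrt{-1}\,\operatorname{diag}(1,2,3)$. Define $b:\Z^N\to\C^3$ by $b_0=(1,1,1)$ and
\[
(J-\delta)b_j=(J+\delta)b_i,\qquad\delta=r_j-r_i.
\]
This is consistent because $\delta$ agrees on opposite edges and diagonal matrices commute. Setting $a=Jb-rb$ turns this equation into \eqref{eq:moutard}. All components of $b$ have modulus $1$, so $b$ and $Jb$ are independent over $\R$, with
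\[
(b,b)=5-8+3=0,\qquad(b,Jb)=0,\qquad(Jb,Jb)=5-32+27=0.
\]
Thus $f=\spn{a,b}$ is a Legendre map with a Moutard frame. Moreover,
\begin{align*}
(b_i,b_j)&=5\,\frac{1-\delta^2}{1+\delta^2}-8\,\frac{4-\delta^2}{4+\delta^2}+3\,\frac{9-\delta^2}{9+\delta^2}\\
&=\frac{-240\,\delta^2}{(1+\delta^2)(4+\delta^2)(9+\delta^2)}\neq0.
\end{align*}
Hence $f$ is regular by Lemma~\ref{lem:gram}, strongly regular by our choice of $r$, and applicable by Proposition~\ref{prop:toda}.

To see that $f$ is full, note that $b_j=b_i+2\delta(J-\delta)^{-1}b_i$ and take four neighbours of $i$, with steps $\delta_1,\dots,\delta_4$. By partial fractions, the span of $b_i$, $Jb_i$ and these four $b_j$ consists of the vectors $P(J)\prod_\nu(J-\delta_\nu)^{-1}b_i$, with $P$ a real polynomial of degree at most $5$. Every complex diagonal matrix is of the form $P(J)$, so this span is $\C^3$.

Next, $q_{ij}=(r_j-r_i)^2$ is a non-constant labelling. Since $r_k-r_i=(r_j-r_i)+(r_\ell-r_i)$, we have
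\[
\frac{q_{ij}-q_{i\ell}}{r_k-r_i}=r_j-r_\ell.
\]
The sum \eqref{eq:toda} therefore telescopes, and $\dim\cA(f)\geq2$. It remains to choose $r$.

For $N\geq3$, take $r=u_1+2u_2+\dots+Nu_N$. Then $\dim\cA(f)=2$ by Theorem~\ref{th:bound}.

For $N=2$ and $r=2u+v$, equation \eqref{eq:toda2} becomes
\[
\alpha_u-\alpha_{u-1}+2(\beta_v-\beta_{v-1})=0.
\]
Its solutions are spanned by $(\alpha,\beta)=(1,0)$, $(0,1)$ and $(2u,-v)$, so that $\dim\cA(f)=3$.

Finally, for $N=2$, let $r$ have all steps equal to $1$ in the $v$-direction, and steps alternately $2$ and $3$ in the $u$-direction. According to the parity of $u$, \eqref{eq:toda2} is one of
\begin{align*}
8\alpha_u-3\alpha_{u-1}+10\beta_v-15\beta_{v-1}&=0,\\
3\alpha_u-8\alpha_{u-1}+15\beta_v-10\beta_{v-1}&=0.
\end{align*}
Both $2\beta_v-3\beta_{v-1}$ and $3\beta_v-2\beta_{v-1}$ are then independent of $v$. So $\beta$ is constant, $\alpha$ is determined by $\beta$ and $\alpha_0$, and $\dim\cA(f)=2$.
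\end{proof}

\subsection{Enneper's net}

The maximum is also attained by a familiar minimal net.

\begin{xmpl}\label{ex:enneper}
For $(u,v)\in\Z^2$, put $\xi=u+\frac12$, $\zeta=v+\frac12$ and
\[
r=(-1)^u(1+\xi^2+\zeta^2),\qquad n=\frac{(2\xi,\,2\zeta,\,\xi^2+\zeta^2-1)}{1+\xi^2+\zeta^2}.
\]
The Christoffel dual of $n$, given by $\dd x_{ij}=r_ir_j\,\dd n_{ij}$, is a discrete Enneper surface in the sense of Bobenko--Pinkall \cite{BP}. Its lift satisfies $\dd y_{ij}=r_ir_j\,\dd\ft_{ij}$, so that $a=y$, $b=-r\ft$ satisfy \eqref{eq:moutard}. Here $(b_i,b_j)=r_ir_j\bigl((n_i,n_j)-1\bigr)\neq0$, and $r$ takes distinct values on the four neighbours of any vertex. We therefore have a Moutard frame of a strongly regular $\Omega$-net.

Put $A_u=2(u+1)^2+3$ and $B_v=-2(v+1)^2$. Along either diagonal $ik$ of the quadrilateral with lower left vertex $(u,v)$, we have
\[
r_k-r_i=-\operatorname{sign}(r_i)\,(A_u-B_v).
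\]
With $D_{u,v}=(\alpha_u-\beta_v)/(A_u-B_v)$, equation \eqref{eq:toda2} therefore reads
\[
D_{u,v}-D_{u-1,v}+D_{u-1,v-1}-D_{u,v-1}=0.
\]
The independent labellings $(1,1)$, $(A,B)$ and $(A^2,B^2)$ give $D=0$, $D=1$ and $D=A_u+B_v$, all of which are solutions. By Theorem~\ref{th:bound}, $\dim\cA(f)=3$.
\end{xmpl}

\subsection{The extremal case}\label{sec:extremal}

When $\dim\cA(f)=3$ and $f$ is applicable, the values of a basis of solutions on any strip define a point of $\R\PP^2$. In Example~\ref{ex:enneper} these points lie on a conic, and for $r=2u+v$ they lie on a pair of lines. The same happens for the two smooth families written out in \cite[\S3]{Fer}, and one might hope to classify the extremal congruences by such a conic. This is not possible: a generic polygon occurs.

\begin{xmpl}
Let $\theta:\Z^2\to\R^\times$ have period $3$ in $u$. Suppose that
\[
\lambda_{u,v}=\frac{\theta_{u-1,v}}{\theta_{u-1,v}-\theta_{u,v}}
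\]
is always finite and that $\lambda_{u,v}\neq\lambda_{u,v-1}$. Choose $X_{u,0},Z_v\in\R^4$ and define $X$ by $X_{u,v+1}=X_{u,v}+\theta_{u,v}Z_v$. For a generic choice, $X_{u-1,v},X_{u,v},X_{u+1,v},Z_v$ are always independent.

Then $a=X_{u-1,v}$ and $b=X_{u,v}-X_{u-1,v}$ give a frame of a strongly regular congruence $f$. At each vertex, $\kappa=0$ on the edge to the left and $\kappa=1$ on the edge to the right. At both ends of the edge from $(u,v)$ to $(u,v+1)$, we have $\kappa=\lambda_{u,v}$.

The solutions of \eqref{eq:face} are $q=\alpha_u$ on horizontal edges and $q=\beta_v/(\theta_{u-1,v}-\theta_{u,v})^2$ on vertical ones. Equation \eqref{eq:vertex} then says that
\[
\frac{\beta_v}{\theta_{u-1,v}\,\theta_{u,v}}-\alpha_u\,\frac{\theta_{u+1,v}}{\theta_{u,v}}-\alpha_{u-1}\,\frac{\theta_{u-2,v}}{\theta_{u-1,v}}
\]
is independent of $v$. If $\alpha$ is any sequence of period $3$ and
\[
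\beta_v=\alpha_0\,\theta_{1,v}\theta_{2,v}+\alpha_1\,\theta_{2,v}\theta_{0,v}+\alpha_2\,\theta_{0,v}\theta_{1,v},
\]
this expression equals $\alpha_{u+1}$. Thus $\dim\cA(f)=3$, and a generic choice of $\alpha$ shows that $f$ is applicable. The strips of vertical edges give the points $[\theta_{0,v}^{-1}:\theta_{1,v}^{-1}:\theta_{2,v}^{-1}]$, which are subject only to the inequalities imposed above.
\end{xmpl}

\end{document}
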